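\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\medskip}

\begin{document}
\title{\Large\bf Global well-posedness of two-dimensional compressible
Navier-Stokes equations with bounded, non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study two-dimensional viscous compressible flows
for which nothing is prescribed at spatial infinity. The shear viscosity is a
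positive constant, the bulk viscosity is $\rho^\beta$ with $\beta>4/3$, and the
pressure is $\rho^\gamma$ with $\gamma>1$. We prove that all data with bounded
H\"older norms and with density bounded away from zero generate a unique global
classical solution on $\R^2$. The data may be arbitrarily large, and they need
not be periodic, have a limit at infinity, or have finite energy relative to
any background flow. Almost periodicity in space is preserved. The proof
couples weighted energy estimates with $L^q$ estimates of the density. The
width of the weight is increased in steps, and the time gained at these steps
has a divergent sum.

\section{Introduction and main results}

This paper deals with the barotropic Navier-Stokes system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P
=\mu\Delta u+\nabla((\mu+\lambda)\dv u),
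\end{array}\right.\qquad x\in\R^2,\ t>0,
\end{equation}
for the density $\rho$ and the velocity $u$, with the constitutive laws
\begin{equation}\label{laws}
\mu={\rm const.}>0,\qquad \lambda=\rho^\beta,\qquad P=\rho^\gamma,
\qquad \beta>1,\quad\gamma>1,
\end{equation}
and the initial condition
\begin{equation}\label{ic}
(\rho,u)(0,x)=(\rho_0,u_0)(x).
\end{equation}
The data are bounded, but no condition is imposed on their behavior as
$|x|\to\infty$.

Bounded H\"older data form the class in which Nash \cite{Nash} and Itaya
\cite{Itaya} first solved the Cauchy problem for a viscous gas, locally in
time. The class contains quasi-periodic flows, smoothed two-dimensional Riemann
data, and arbitrary bounded smooth perturbations of planar waves which keep the
density away from zero. The question we answer is whether the local solutions
of \eqref{CNS}--\eqref{ic} in this class exist for all time.

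For two-dimensional incompressible flows the corresponding question was
answered by Giga-Matsui-Sawada \cite{GMS}, and uniformly local energy bounds
were later obtained by Zelik \cite{Zelik}; see the survey \cite{Gallay}. These
results rest on the maximum principle for the vorticity, which is not available
for \eqref{CNS}.

The large-data theory of \eqref{CNS}--\eqref{laws} began with Vaigant-Kazhikhov
\cite{VK}, who treated a rectangle for $\beta>3$. The periodic problem was
developed further in \cite{Per,JWX1}, and Huang-Li \cite{HL1} reached
$\beta>4/3$. In the whole plane, flows of finite mass were constructed by
Jiu-Wang-Xin \cite{JWX2} and Huang-Li \cite{HL2}, and flows which tend to a
constant non-vacuum state by Jiu-Wang-Xin \cite{JWX3}. Bounded domains with
slip conditions were studied by Fan-Li-Li \cite{FLL}. Very recently,
Fan-Jiang-Li-L\"u \cite{FJLL1,FJLL2} obtained the range $\beta>1$ on the torus,
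in the plane with vacuum at infinity, and in bounded domains; see also
\cite{FHL}. Li-Liang-Ye \cite{LLY} treated $\beta=1$ with vacuum at infinity,
and Lei-Song \cite{LS1,LS2} included heat conduction. In all these settings the
total energy, or the energy relative to a constant state, is finite. It enters
the estimates, so one cannot reach general bounded data by letting the period
tend to infinity. To the best of our knowledge, global existence for such data
has not been proved for any value of $\beta$.

Our starting point is the method of Jiu-Wang-Xin \cite{JWX2}. In that paper a
weighted energy estimate is left open, with high $L^q$ norms of the density on
its right-hand side. It is then closed together with the Vaigant-Kazhikhov
estimate of the density, by following the dependence of all constants on $q$.
The terms produced by differentiating the weight are absorbed through a
Hardy-type inequality, both for $u$ and for its material derivative. In
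\cite{JWX2} the weight grows at infinity and supplements a finite energy. Here
the weight has to decay, and there is no unweighted estimate to start from.
This causes three difficulties.

First, the energy flux is critical. A square of side $N$ contains energy of
order $N^2$. This allows speeds of order $N$, up to a logarithm, so the energy
can cross the square in a time which does not increase with $N$. We therefore
keep track of the \emph{accumulated} flux. If it is at most $N^3$ in every
square of side $N$, then it is at most $(kN)^3/k$ in every square of side $kN$.
We show that filling this margin takes a time at least $c/\ln(kN)$, and we
repeat the step. A similar critical balance was handled by Fritz-Dobrushin
\cite{FD} for infinite systems of particles in the plane.

Second, the bulk viscosity also carries energy, and its flux is critical as
well. To control it we need the bound
$\|\rho\|_{L^q}^{\beta-1}\le CN^2q^4$ on squares of side $N$, with exactly this
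power of $N$. We prove it by estimating the mass of the particles which travel
far (Lemma \ref{L-rho}). The factor $q^4$ leads to the choice
$k\approx\ln^3N$. The $j$-th step then lasts about $1/(j\ln j)$, which is just
enough to reach any finite time.

Third, localizing the estimate of $\nabla u$ produces the acceleration without
a factor $\sqrt\rho$, before any lower bound of the density is known. We use a
second weight, whose width is a power of $\sup\rho+\sup\ln(1/\rho)$ and which
satisfies a Hardy-type inequality with a small constant (Lemma \ref{L-der}).
The resulting polynomial loss is reduced to an arbitrarily small power by
interpolation. In this last step we use the commutator approach of Perepelitsa
\cite{Per} and the momentum estimate of Huang-Li \cite{HL1}.

The main results are as follows. The H\"older norms are defined at the end of
this section.

\begin{Theorem}\label{T1}
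Let $\beta>4/3$, $\gamma>1$ and $0<\alpha<1$. Suppose that $\rho_0>0$ and
\begin{equation}\label{M}
\|\rho_0\|_{C^{1+\alpha}(\R^2)}+\|1/\rho_0\|_\infty
+\|u_0\|_{C^{2+\alpha}(\R^2)}\le M<\infty.
\end{equation}
Then \eqref{CNS}--\eqref{ic} has a classical solution on
$[0,\infty)\times\R^2$ such that $\rho>0$ and, for every $T>0$,
\begin{equation}\label{class}
\|1/\rho\|_{L^\infty([0,T]\times\R^2)}
+|(\rho,\nabla\rho,\rho_t,u,\nabla u,\nabla^2u,u_t)|_{\alpha,T}\le C(M,T).
\end{equation}
It is unique among the solutions with $\rho>0$ for which the left-hand side of
\eqref{class} is finite.
\end{Theorem}

\begin{Remark}
No relation between $\beta$ and $\gamma$ is required. For periodic data,
\eqref{class} gives bounds which do not depend on the period.
\end{Remark}

\begin{Remark}
The uniformly local energy estimate of Section 3 holds for every $\beta>1$. The
restriction $\beta>4/3$ enters only in Lemma \ref{L-bound}. We do not obtain
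Theorem \ref{T1} for $1\le\beta\le4/3$, where finite-energy results are now
available, and we do not treat initial vacuum.
\end{Remark}

The solution depends continuously on the data in the uniform norm.

\begin{Theorem}\label{T2}
Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two solutions given by Theorem
\ref{T1}, with the same $M$. Then
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\|(\rho-\tilde\rho,u-\tilde u)(t)\|_\infty
\le C(M,T)\|(\rho_0-\tilde\rho_0,u_0-\tilde u_0)\|_\infty^{1/2}.
\end{equation}
In particular, if $(\rho_0,u_0)$ is almost periodic in the sense of Bohr, then
so is $(\rho,u)(t,\cdot)$ for every $t>0$.
\end{Theorem}

Section 2 collects identities and known inequalities. Section 3 gives the
uniformly local energy estimate, and Section 4 the upper and lower bounds of
the density. Higher norms are estimated in Section 5, and the theorems are
proved in Section 6.

\medskip
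\noindent\emph{Notations.} The letters $c,C$ denote positive constants which
depend only on $\mu,\beta,\gamma,\alpha,M$ and an upper bound for $T$. Any
further dependence is displayed. We write $\|\cdot\|_p$ for the norm of
$L^p(\R^2)$, $\int f$ for the integral over $\R^2$, and
$\langle x\rangle=(1+|x|^2)^{1/2}$. The norm of $C^{k+\alpha}$ includes the
suprema of all derivatives up to order $k$, and
$$
|f|_{\alpha,T}=\sup|f|+\sup\frac{|f(t,x)-f(s,y)|}{|t-s|^{\alpha/2}+|x-y|^\alpha},
$$
with suprema over $[0,T]\times\R^2$. The ball with center $z$ and radius $r$ is
$B_r(z)$. Squares have sides parallel to the axes, $3Q$ is the concentric
triple of $Q$, and $f_Q$ is the mean of $f$ over $Q$.

\section{Preliminaries}

Write $\dot f=D_tf=f_t+u\cdot\nabla f$ and
$\nabla^\perp=(-\partial_2,\partial_1)$, and set
$$
\nu=2\mu+\lambda,\qquad F=\nu\dv u-P,\qquad
\omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad
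\Theta=2\mu\ln\rho+\frac{\rho^\beta}{\beta}.
$$
Then \eqref{CNS} reads
\begin{equation}\label{F}
\dot\Theta=-F-P,\qquad \rho\dot u=\nabla F+\mu\nabla^\perp\omega.
\end{equation}

We need a localized form of the transport equation of \cite{VK}. Fix a radial
function $\chi\in C_0^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{1/2}(0)$. For $N\ge1$ let
$$
K(x)=\chi\Big(\frac xN\Big)\frac{x}{2\pi|x|^2}.
$$
Then $\curl K=0$, and $\dv K$ is the Dirac mass minus a function $\psi$ which
is supported in $B_N(0)$ and satisfies $|\psi|\le CN^{-2}$. With summation over
repeated indices, put
$$
\xi=K_i*(\rho u_i),\qquad \eta=\partial_jK_i*(\rho u_iu_j).
$$
Convolution of the momentum equation with $K$ gives $\xi_t+\eta=F-\psi*F$.
Hence
\begin{equation}\label{transport}
D_t(\Theta+\xi)+P=H:=u\cdot\nabla\xi-\eta-\psi*F,
\end{equation}
where
\begin{equation}\label{comm}
(u\cdot\nabla\xi-\eta)(x)
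=\int\partial_jK_i(x-y)\,(u_j(x)-u_j(y))\,(\rho u_i)(y)\,dy.
\end{equation}

Our solution will be a limit of periodic ones. For these we use the standard
$H^s$ theory of hyperbolic-parabolic systems \cite{VH}, with the continuation
criterion given by the usual product and commutator estimates.

\begin{Lemma}\label{L-local}
For $C^\infty$ periodic data with $\rho_0>0$, the problem
\eqref{CNS}--\eqref{ic} has a $C^\infty$ periodic solution with $\rho>0$ on a
maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\|\rho\|_{C^1}+\|1/\rho\|_\infty+\|u\|_{C^2}$ is unbounded on $[0,T^*)$.
\end{Lemma}

The next lemma lists classical inequalities. In (1) and (2) the dependence on
$q$ matters.

\begin{Lemma}\label{L-ineq}
\begin{itemize}
\item[(1)] If $S$ is a square of side $r$ and $2\le q<\infty$, then
$\|f-f_S\|_{L^q(S)}\le C\sqrt q\,r^{2/q}\|\nabla f\|_{L^2(S)}$.
\item[(2)] For $2\le q<\infty$ one has $\|\nabla K*f\|_q\le Cq\|f\|_q$,
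uniformly in $N$.
\item[(3)] For $1<q<\infty$, a compactly supported vector field $v$ and
compactly supported functions $f_1,f_2$,
$$
\|\nabla v\|_q\le C(q)\|(\dv v,\curl v)\|_q,\qquad
\|\nabla(f_1,f_2)\|_q\le C(q)\|\nabla f_1+\nabla^\perp f_2\|_q.
$$
\item[(4)] If $v$ is supported in a ball of radius $3$ and $2<q<\infty$, then
$$
\|\nabla v\|_\infty\le C(q)\big(1+\|(\dv v,\curl v)\|_\infty\big)
\ln\big(e+\|(\dv v,\curl v)\|_{W^{1,q}}\big).
$$
\end{itemize}
\end{Lemma}
\pf Part (1) follows from Lemmas 7.12 and 7.16 of \cite{GT}. Part (3) is the
Calder\'on-Zygmund inequality \cite{Stein}, and (4) is the Beale-Kato-Majda
inequality \cite{BKM}. In (2) we may take $N=1$ by scaling. Then
$\partial_jK_i$ is an integrable function plus $\chi$ times the kernel of
$\partial_i\partial_j\Delta^{-1}$, an operator of norm at most $Cq$ on $L^q$.
Writing $\chi$ as a Fourier integral shows that multiplication of the kernel by
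$\chi$ increases this norm at most by a constant factor. \epf

Finally we recall Solonnikov's estimates for parabolic systems; see \cite{Sol}
and \cite[Chapter VII]{LSU}.

\begin{Lemma}\label{L-par}
Let $a_1,a_2\ge c$ and $|(a_1,a_2)|_{\alpha,T}\le C$. Let $v$ be smooth with
bounded derivatives and solve $v_t-a_1\Delta v-a_2\nabla\dv v=f$, $v(0)=v_0$.
Then for $0<t\le T$,
$$
|(v,\nabla v,\nabla^2v,v_t)|_{\alpha,t}
\le C\big(\|v_0\|_{C^{2+\alpha}}+|f|_{\alpha,t}\big).
$$
If $v$ has compact support and $q=4/(1-\alpha)$, then
$$
|(v,\nabla v)|_{\alpha,T}
\le C\big(\|v_0\|_{W^{2,q}}+\|f\|_{L^q((0,T)\times\R^2)}\big).
$$
\end{Lemma}
The second inequality is the $L^q$ estimate of $v_t$ and $\nabla^2v$, followed
by the parabolic Sobolev embedding.

\section{A priori estimates (I)}

In Sections 3--5, $(\rho,u)$ is a $C^\infty$ periodic solution on
$[0,T]\times\R^2$, with $\rho>0$ and with data satisfying \eqref{M}.
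Periodicity serves only to ensure that the suprema below are finite. No
constant depends on the period. In this section $\beta>1$ is arbitrary.

Define
$$
E=\frac12\rho|u|^2+\frac{P}{\gamma-1},\qquad
\D=\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2,\qquad
J=|u|\big(E+|\nabla u|+\lambda|\dv u|\big).
$$
We call a pair $(N,t)$, with $0\le t\le T$, \emph{admissible} if
\begin{equation}\label{adm}
\int_0^t\!\!\int_QJ\,dxds\le N^3\qquad\mbox{for every square $Q$ of side $N$.}
\end{equation}
We always take $N\ge N_0$, where $N_0$ is a large constant which will be
increased finitely many times, and we write $\ell=\ln N$. The constants $C$ do
not depend on $N$ or on the exponent $q$. We shall often use that
$N^{1/q}\le e$ for $q\ge\ell$.

\step{Step 1. Weighted energy estimates:}

\begin{Lemma}\label{L-en}
If $(N,t)$ is admissible and $Q$ has side $N$, then
\begin{equation}\label{en}
\sup_{s\le t}\int_QE\,dx+\int_0^t\!\!\int_Q\D\,dxds\le CN^2.
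\end{equation}
\end{Lemma}
\pf Let $z$ be the center of $Q$ and
\begin{equation}\label{w}
w(x)=\Big\langle\frac{x-z}{N}\Big\rangle^{-3}.
\end{equation}
Then $w\ge c$ on $Q$, $|\nabla w|\le3w/N$, and $\sum_{Q'}\sup_{Q'}w\le C$, where
$Q'$ runs over the tiling of the plane by translates of $Q$. Multiply the
energy identity
$$
E_t+\D=-\dv\Big((E+P)u-\mu\nabla\frac{|u|^2}2-(\mu+\lambda)u\dv u\Big)
$$
by $w$ and integrate. The initial value contributes at most $CN^2$. The
right-hand side contributes at most $CN^{-1}\int_0^t\int wJ\le CN^2$. \epf

Mass moves much more slowly than energy. This gives a Poincar\'e inequality
whose constant is small compared with $N$. Set
$$
U_Q(s)=1+\|\nabla u(s)\|_{L^2(3Q)},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
$$

\begin{Lemma}\label{L-poin}
Let $(N,t)$ be admissible and let $Q$ have side $N$. At every time $s\le t$,
\begin{equation}\label{poin}
\int_Q|f|^2\le C\int_Q\rho|f|^2+CN^{4/3}\ell\int_Q|\nabla f|^2
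\qquad\mbox{for all }f\in H^1(Q).
\end{equation}
Moreover,
\begin{equation}\label{uq}
\|u(s)\|_{L^q(3Q)}\le C\sqrt q\,U_Q(s)\quad(q\ge\ell),\qquad
\int_0^tU_Q^2\,ds\le CN^2.
\end{equation}
\end{Lemma}
\pf By H\"older's inequality and \eqref{en}, for every set $S\subset3Q$,
\begin{equation}\label{rhoq}
\Big(\int_S\rho|f|^q\Big)^{1/q}
\le\|\rho\|_{L^\gamma(3Q)}^{1/q}\|f\|_{L^{\gamma'q}(S)}
\le C\|f\|_{L^{\gamma'q}(S)},\qquad q\ge\ell.
\end{equation}
Now let $S\subset Q$ be a square of side $r\in[N^{2/3},N]$ and center $y$, and
let $\zeta=\chi(2(x-y)/r)$. The continuity equation gives
$$
\Big|\frac{d}{ds}\Big(\int\rho\zeta^2\Big)^{1/2}\Big|
\le\frac Cr\|\sqrt\rho u\|_{L^2(S)}\le\frac{CN}r\le CrN^{-1/3}.
$$
Since $\int\rho_0\zeta^2\ge cr^2$, we get $\int_S\rho\ge cr^2$ on $[0,t]$ when
$N_0$ is large. Average the inequality $|f_S|\le|f|+|f-f_S|$ over $S$ with
respect to $\rho\,dx$. By \eqref{rhoq} with $q=\ell$ and Lemma \ref{L-ineq} (1),
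\begin{equation}\label{mean}
|f_S|\le Cr^{-1}\|\sqrt\rho f\|_{L^2(S)}+C\sqrt\ell\,\|\nabla f\|_{L^2(S)}.
\end{equation}
Divide $Q$ into equal squares of side $r\in[N^{2/3},2N^{2/3}]$. Using
\eqref{mean} and the ordinary Poincar\'e inequality on each of them, we obtain
\eqref{poin}. Taking instead $S=Q$ and $f=u$, we get $|u_Q|\le C\sqrt\ell\,U_Q$.
The same bound holds for the mean of $u$ over each of the nine squares which
form $3Q$. Thus \eqref{uq} follows from Lemma \ref{L-ineq} (1) and \eqref{en}.
\epf

\step{Step 2. Integrability of the density:}

\begin{Lemma}\label{L-rho}
Let $(N,t)$ be admissible and let $Q$ have side $N$. At every time $s\le t$,
\begin{equation}\label{rho}
\|\rho\|_{L^q(Q)}^{\beta-1}\le CN^2q^4\qquad(q\ge\ell),
\end{equation}
and
\begin{equation}\label{tail}
\int_{Q\cap\{\rho^{\beta-1}>N^2\ell^6\}}\rho^\beta\,dx\le1.
\end{equation}
\end{Lemma}
\pf Put $\sigma=4/(\beta-1)$, so that $\sigma\beta=\sigma+4$, and define
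$$
A=1+\sup_{q\ge\ell}\ \sup_{s\le t}\ \sup_Q\ q^{-\sigma}\|\rho(s)\|_{L^q(Q)},
\qquad W=N^2A+A^{\beta/2}.
$$
Here $Q$ runs over all squares of side $N$. The number $A$ is finite because
$\rho$ is bounded. We use \eqref{transport} with the present $N$, and we fix
$q\ge\ell$.

\emph{(i) The terms in \eqref{transport}.} Let $p=\gamma'q$. The values of
$\xi$ and $H$ on $Q$ depend only on the solution in $3Q$. By Lemma
\ref{L-ineq} (2) and \eqref{uq},
$$
\|u\cdot\nabla\xi\|_{L^p(Q)}+\|\eta\|_{L^p(Q)}
\le Cq\|\rho\|_{L^{3p}(3Q)}\|u\|_{L^{3p}(3Q)}^2\le CAq^{2+\sigma}U_Q^2.
$$
Since $\int_{3Q}\nu\le CN^2(Aq^\sigma)^\beta$, we have on $Q$
$$
|\psi*F|\le CN^{-2}\int_{3Q}(P+\nu|\dv u|)
\le C+CN^{-1}(Aq^\sigma)^{\beta/2}\Big(\int_{3Q}\D\Big)^{1/2}.
$$
Let $1/a=1/2+1/(2p)$. Then $\|K\|_a\le C\sqrt q$, and Young's inequality gives
$$
\|\xi\|_{L^p(Q)}\le\|K\|_a\|\sqrt\rho u\|_{L^2(3Q)}\|\rho\|_{L^p(3Q)}^{1/2}
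\le CN(Aq^{1+\sigma})^{1/2}.
$$
As $\sigma\beta/2\le2+\sigma$, these bounds imply
\begin{equation}\label{xiH}
\sup_{s\le t}\|\xi\|_{L^p(Q)}+\int_0^t\|H\|_{L^p(Q)}\,ds\le CWq^{2+\sigma}.
\end{equation}

\emph{(ii) Particle paths.} Fix $t_1\le t$ and a square $Q_0$ of side $N$. Let
$X(s)=X(s;x)$ be the particle path with $X(t_1)=x$, and let $m$ be the measure
$\rho(t_1,x)dx$. The map $X(s;\cdot)$ sends $m$ to $\rho(s,x)dx$. For a square
$Q$ of side $N$ set
$$
a_Q(x)=\int_0^{t_1}(|u|^21_{3Q})(s,X(s))\,ds,\qquad
h_Q(x)=\int_0^{t_1}(|H|1_Q)(s,X(s))\,ds.
$$
By Minkowski's inequality, \eqref{rhoq}, \eqref{uq} and \eqref{xiH},
$$
\|a_Q\|_{L^q(m)}\le CqN^2,\qquad
\|h_Q\|_{L^q(m)}+\|\xi(t_1)1_{Q_0}\|_{L^q(m)}\le CWq^{2+\sigma}.
$$
By Chebyshev's inequality there is a constant $C_1$ such that each of the
inequalities
\begin{equation}\label{good}
a_Q(x)\le C_1qN^2,\qquad h_Q(x)\le C_1Wq^{2+\sigma},\qquad
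|\xi(t_1,x)|\le C_1Wq^{2+\sigma}
\end{equation}
fails only on a subset of $Q_0$ of $m$-measure at most $e^{-q}$.

Let $n=\lfloor C_1Tq\rfloor+1$. Tile the plane by translates of $Q_0$, and let
$\mathcal Q$ be the family of tiles at distance at most $nN$ from $Q_0$. It has
at most $Cq^2$ members. Call $x\in Q_0$ good if \eqref{good} holds for all
$Q\in\mathcal Q$. The other points of $Q_0$ have $m$-measure at most
$Cq^2e^{-q}$.

We claim that the path of a good point stays within distance $nN$ of that
point. Put $s_0=t_1$. As long as it exists, let $s_i$ be the largest time in
$[0,s_{i-1})$ with $|X(s_i)-X(s_{i-1})|=N$. If $s_n$ does not exist, the claim
holds. If it does, then $s_{i-1}-s_i\le T/n$ for some $i\le n$. The point
$X(s_{i-1})$ lies in some $Q\in\mathcal Q$, and the path stays in $3Q$ during
$[s_i,s_{i-1}]$. The Cauchy-Schwarz inequality then gives
$a_Q(x)\ge nN^2/T>C_1qN^2$, contrary to \eqref{good}.

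\emph{(iii) Conclusion.} Integrate \eqref{transport} along the path of a good
point. Since $P\ge0$ and $|\Theta|+|\xi|\le CN$ at time zero,
$$
\Theta(t_1,x)\le CN+|\xi(t_1,x)|+\sum_{Q\in\mathcal Q}h_Q(x)
\le CWq^{4+\sigma}=CWq^{\sigma\beta}.
$$
Thus $\rho(t_1,x)\le Yq^\sigma$, where $Y=CW^{1/\beta}\ge1$ does not depend on
$q$. Let $f=(\rho(t_1)/Y)^{1/\sigma}$. On the set $\{f>q\}$ the density exceeds
one, so Lebesgue measure is dominated by $m$ there. Hence
$$
|Q_0\cap\{f>q\}|\le Ce^{-q/2}\qquad\mbox{for all }q\ge\ell,
$$
and therefore $\int_{Q_0}e^{f/4}\le CN^3$. Because
$f^{\sigma q}\le(4\sigma q)^{\sigma q}e^{f/4}$, it follows that
$\|\rho(t_1)\|_{L^q(Q_0)}\le CYq^\sigma$ for $q\ge\ell$. Taking suprema, we get
$$
A^\beta\le C(N^2A+A^{\beta/2}).
$$
So $A^{\beta-1}\le CN^2$, which is \eqref{rho}.

Finally let $\rho_*^{\beta-1}=N^2\ell^6$. For $\ell\ge\beta$, the integral in
\eqref{tail} is at most
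$$
\rho_*^\beta\big(\|\rho\|_{L^\ell(Q)}/\rho_*\big)^\ell
\le e^{C\ell}(C\ell^{-2})^{\ell/(\beta-1)},
$$
and this is less than one when $N_0$ is large. \epf

\step{Step 3. Widening the weight:}

The following lemma is the main point of the paper.

\begin{Lemma}\label{L-scale}
There are constants $c_0>0$ and $N_0$ with the following property. Let
$(N',t_0)$ be admissible with $N'\ge N_0$, and put
$$
k=\lceil\ln^3N'\rceil,\qquad N=kN',\qquad t_*=\min\{T,\ t_0+c_0/\ln N\}.
$$
Then $(N,t_*)$ is admissible.
\end{Lemma}
\pf Write $\ell=\ln N$ and $\tau=c_0/\ell$. We shall choose first
$c_0\in(0,1)$ and then $N_0$; the constants $C$ depend on neither. In
particular we may assume that $\tau\ge1/N$ and $k^2\le\tau N^2$.

A square $Q$ of side $N$ consists of $k^2$ squares of side $N'$. Hence
\begin{equation}\label{old}
\int_0^{t_0}\!\!\int_QJ\le k^2N'^3=\frac{N^3}k\le\frac{N^3}4.
\end{equation}
Let $t_1$ be the largest time in $[t_0,t_*]$ for which $(N,t_1)$ is admissible,
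and let $I=[t_0,t_1]$. We will show that
\begin{equation}\label{new}
\int_I\int_QJ\le\frac{N^3}2\qquad\mbox{for every $Q$ of side $N$.}
\end{equation}
Since $J$ is a bounded function, \eqref{old} and \eqref{new} force $t_1=t_*$.

Lemmas \ref{L-en}--\ref{L-rho} apply to $(N,t_1)$. By \eqref{uq}, \eqref{rho}
and H\"older's inequality, $\|E\|_{L^2(Q)}\le N^CU_Q^2$ and
$\|\lambda\|_{L^2(Q)}\le N^C$. We estimate the three parts of $J$ in turn.

First,
$$
\int_QE|u|\le\|E\|_{L^1(Q)}^{1-2/\ell}\|E\|_{L^2(Q)}^{2/\ell}\|u\|_{L^\ell(Q)}
\le CN^2\sqrt\ell\,U_Q^{1+4/\ell}.
$$
As $\tau\ge1/N$, we have
$\int_IU_Q^{1+4/\ell}\le\tau^{1/2-2/\ell}(CN^2)^{1/2+2/\ell}\le CN\sqrt\tau$.
Therefore
\begin{equation}\label{J1}
\int_I\int_QE|u|\le C\sqrt{c_0}\,N^3.
\end{equation}
Next, \eqref{poin} and \eqref{en} give $\int_I\int_Q|u|^2\le CN^{10/3}\ell$, so
\begin{equation}\label{J2}
\int_I\int_Q|u||\nabla u|\le CN^{8/3}\sqrt\ell.
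\end{equation}

For the last part of $J$ we introduce the $C^1$ function of the density
$$
b=\rho\big(\rho^{(\beta-1)/2}-N\big)_+^2.
$$
It satisfies $b\le\lambda\le2N^2\rho+2b$ and, by the continuity equation,
\begin{equation}\label{b}
b_t+\dv(bu)=-(\beta-1)\sqrt b\,\sqrt\lambda\,\dv u.
\end{equation}
Let $\Gamma=1+\sup_{s\in I}\sup_Q\int_Qb$. Interpolating between $L^1$ and
$L^2$ as above, we get
\begin{equation}\label{bu}
\int_Qb|u|^j\le C\Gamma\big(\sqrt\ell\,U_Q\big)^j\qquad\mbox{on }I,\quad j=1,2.
\end{equation}
Since $N^2\ge N'^2\ln^6N'$, the estimate \eqref{tail} for the pair $(N',t_0)$
shows that $\int_Qb(t_0)\le k^2$. Multiply \eqref{b} by the weight \eqref{w}
and integrate from $t_0$. Using \eqref{bu} with $j=1$ and \eqref{en} on each
tile, we find
$$
\Gamma\le Ck^2+C\sqrt{c_0}\,\Gamma+CN\sqrt{\tau\Gamma}.
$$
For small $c_0$ this gives $\Gamma\le C\tau N^2$. By \eqref{bu} with $j=2$,
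$$
\int_I\int_Q\lambda|u|^2\le C\tau N^4+C\Gamma\ell N^2\le Cc_0N^4.
$$
Together with \eqref{en}, this yields
\begin{equation}\label{J3}
\int_I\int_Q\lambda|u||\dv u|\le C\sqrt{c_0}\,N^3.
\end{equation}
If $c_0$ is small and $N_0$ is large, \eqref{J1}, \eqref{J2} and \eqref{J3}
imply \eqref{new}. \epf

\begin{Lemma}\label{L-ul}
For every ball $B$ of radius $4$ and every $1\le p<\infty$,
\begin{equation}\label{ul}
\sup_{t\in[0,T]}\int_B\rho|u|^2+\int_0^T\|u\|_{H^1(B)}^2\,dt\le C,\qquad
\sup_{t\in[0,T]}\|\rho\|_{L^p(B)}\le C(p).
\end{equation}
Moreover, at every time in $[0,T]$,
\begin{equation}\label{P}
\|f\|_2\le C\big(\|\sqrt\rho f\|_2+\|\nabla f\|_2\big)
\qquad\mbox{for all }f\in H^1(\R^2).
\end{equation}
\end{Lemma}
\pf Let $\ell_j=\ln N_j$ and $N_{j+1}=\lceil\ell_j^3\rceil N_j$. The pair
$(N_0,0)$ is admissible. By Lemma \ref{L-scale}, so is
$(N_j,\min\{T,c_0\sum_{i=1}^j\ell_i^{-1}\})$. Now $\ell_j\to\infty$ and
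$\ell_{j+1}\le\ell_j+4\ln\ell_j$, so that
$$
\ln\ln\ell_{j+1}-\ln\ln\ell_j\le\frac4{\ell_j}.
$$
Hence $\sum_j\ell_j^{-1}=\infty$, and $(N,T)$ is admissible for some $N\le C$.
The assertions follow from Lemmas \ref{L-en}--\ref{L-rho}. For \eqref{P}, sum
\eqref{poin} over a tiling. \epf

\section{A priori estimates (II)}

In this section we bound the two quantities
$$
R=1+\sup_{[0,T]\times\R^2}\rho,\qquad
\Lambda=1+R+\sup_{[0,T]\times\R^2}\ln_+\frac1\rho.
$$
The constants $C$ depend neither on them nor on the point $z\in\R^2$, and $B_r$
stands for $B_r(z)$.

\step{Step 4. Weighted estimates for the derivatives of the velocity:}

The next lemma is a weighted form of Hoff's estimates \cite{Hoff}. The value of
the exponent $C_0$ will play no role.

\begin{Lemma}\label{L-der}
There is a constant $C_0$ such that
\begin{equation}\label{crit}
\int_0^T\|u\|_{W^{1,4}(B_4)}^{4/3}\,dt\le C\Lambda^{C_0}
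\end{equation}
and
\begin{equation}\label{exp}
\sup_{t\in[0,T]}\big(\|u\|_{H^1(B_4)}^2+\|\sqrt\rho\dot u\|_{L^2(B_4)}^2\big)
+\int_0^T\|\nabla\dot u\|_{L^2(B_4)}^2\,dt\le\exp(C\Lambda^{C_0}).
\end{equation}
\end{Lemma}
\pf In this proof $f_1\lesssim f_2$ means $f_1\le C\Lambda^Cf_2$.

\emph{(i) The weight.} With a large constant $C_*\ge8$ to be fixed, let
$$
L=C_*\Lambda^{\beta+1},\qquad \phi(x)=\chi\Big(\frac{x-z}L\Big)^{4\Lambda}.
$$
Then $\phi=1$ on $B_4$. Where $\chi\ge1/2$ we have $\chi^{4\Lambda-1}\le2\phi$,
and elsewhere $\chi^{4\Lambda-1}\le2^{1-\Lambda}\phi^{3/4}$. Since
$2^{-\Lambda}\le e^{-\Lambda/2}\le\min\{1,\sqrt\rho\}$, it follows that
\begin{equation}\label{phi}
|\nabla\phi|\le\delta\big(\phi+\phi^{3/4}\min\{1,\sqrt\rho\}\big),\qquad
\delta=\frac{8\|\nabla\chi\|_\infty}{C_*\Lambda^\beta}.
\end{equation}
Put $\zeta=\mu\omega^2+F^2/\nu$ and
$$
g=1+\|u\|_{H^1(B_L)},\quad Z^2=1+\int\phi^2\zeta,\quad
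Y_j=\|\phi^j\sqrt\rho\dot u\|_2\ \ (j=1,2),\quad V=\|\phi^2\nabla\dot u\|_2.
$$
Covering $B_L$ by balls of radius $4$ and using \eqref{ul}, we have
\begin{equation}\label{g}
\|\sqrt\rho u\|_{L^2(B_L)}\lesssim1,\qquad\int_0^Tg^2\,dt\lesssim1,\qquad
Z+\|(F,\omega)\|_{L^2(B_L)}\lesssim g.
\end{equation}

By \eqref{phi},
$\|\phi|\nabla\phi|\dot u\|_2\le\delta(\|\phi^2\dot u\|_2+Y_1)$. Apply
\eqref{P} to $\phi^2\dot u$. If $C_*$ is large, the term containing
$\delta\|\phi^2\dot u\|_2$ is absorbed, and we obtain the Hardy-type
inequalities
\begin{equation}\label{hardy}
\|\phi^2\dot u\|_{H^1}\le C(V+Y_1),\qquad
\|\phi|\nabla\phi|\dot u\|_2\le C\delta(V+Y_1),
\end{equation}
with $C$ independent of $C_*$. In the same way,
$\||\nabla\phi|u\|_2\le\delta(\|\phi u\|_2+\|\sqrt\rho u\|_{L^2(B_L)})$. Since
$\|\phi(\dv u,\omega)\|_2\lesssim Z$, Lemma \ref{L-ineq} (3) and \eqref{P} give
$\|\phi u\|_{H^1}\lesssim Z$. Using \eqref{phi} once more, with
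$\min\{1,\sqrt\rho\}\le\rho^{1/8}$, we get
\begin{equation}\label{u4}
\||\nabla\phi|u\|_4
\le C\|\phi u\|_4+C\|\phi u\|_6^{3/4}\|\sqrt\rho u\|_{L^2(B_L)}^{1/4}\lesssim Z.
\end{equation}
By \eqref{F}, \eqref{g} and Lemma \ref{L-ineq} (3),
$\|\nabla(\phi^jF,\phi^j\omega)\|_2\lesssim Y_j+g$. Now apply Lemma
\ref{L-ineq} (3) to $\phi^ju$, and use \eqref{u4} and the inequality
$\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$. This gives
\begin{equation}\label{du4}
\|\phi^j\nabla u\|_4^2\lesssim\|\phi^j(F,\omega)\|_4^2+Z^2\lesssim Z(Y_j+g),
\qquad j=1,2.
\end{equation}

\emph{(ii) First order estimate.} We have
$$
\dv\dot u=D_t\frac{F+P}\nu+\partial_iu_j\partial_ju_i,\qquad
\curl\dot u=\dot\omega+\omega\dv u,\qquad\dot\rho=-\rho\dv u.
$$
Hence $|F\dv\dot u+\mu\omega\curl\dot u-\frac12\dot\zeta|\lesssim1+|\nabla u|^3$.
Multiply the second equation of \eqref{F} by $\phi^2\dot u$ and integrate by
parts. By \eqref{g}--\eqref{du4},
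\begin{align*}
\frac12\frac d{dt}Z^2+Y_1^2
&\lesssim\int\phi^2(1+|\nabla u|^3)+\int\phi|\nabla\phi||u|(1+|\nabla u|^2)
+\int\phi|\nabla\phi||\dot u||(F,\omega)|\\
&\lesssim g\big(\|\phi\nabla u\|_4^2+Z^2\big)+g(V+Y_1)
\lesssim gZ(Y_1+g)+gV.
\end{align*}
Therefore, with some $\Lambda_1=C\Lambda^C\ge1$,
\begin{equation}\label{first}
\frac d{dt}Z^2+Y_1^2\le\Lambda_1(g^2Z^2+gV).
\end{equation}

\emph{(iii) Second order estimate.} Write the momentum equation as
$\rho\dot u_i=\partial_j\mathbb T_{ij}$, where
$\mathbb T_{ij}=\mu\partial_ju_i+((\mu+\lambda)\dv u-P)\delta_{ij}$. Applying
$\partial_t+\dv(u\,\cdot)$ gives
$$
\rho D_t\dot u_i=\partial_j\big(\dot{\mathbb T}_{ij}+\mathbb T_{ij}\dv u
-\mathbb T_{ik}\partial_ku_j\big)
=\mu\Delta\dot u_i+\partial_i((\mu+\lambda)\dv\dot u)+\partial_j\mathbb S_{ij},
$$
with $|\mathbb S|\lesssim1+|\nabla u|^2$. Multiplying by $\phi^4\dot u_i$ and
integrating, we find
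\begin{align*}
\frac12\frac d{dt}Y_2^2+\mu V^2
&\le C\Lambda^\beta V\|\phi|\nabla\phi|\dot u\|_2
+C\Lambda^{1/2}Y_1\|\phi^2\dot u\|_4\||\nabla\phi|u\|_4\\
&\quad+C\|\phi^2\mathbb S\|_2\big(V+\|\phi|\nabla\phi|\dot u\|_2\big).
\end{align*}
By \eqref{hardy} we can now fix $C_*$ so that the first term on the right is at
most $\frac\mu4V(V+Y_1)$. By \eqref{hardy}--\eqref{du4} the other terms are
$\lesssim Z(Y_1+g)(V+Y_1)$. After increasing $\Lambda_1$, we obtain
\begin{equation}\label{second}
\frac d{dt}Y_2^2+\mu V^2\le\Lambda_1Z^2(Y_1^2+g^2).
\end{equation}

\emph{(iv) Conclusion.} Let $\E=Y_2^2+\Lambda_1Z^4\ge1$. Add \eqref{second} to
\eqref{first} multiplied by $2\Lambda_1Z^2$. Young's inequality gives
$$
\frac d{dt}\E+\frac\mu2V^2+Y_1^2\lesssim g^2\E.
$$
By \eqref{M} we have $\E(0)\lesssim1$. Dividing by $\E$ and integrating, we get
\begin{equation}\label{logE}
\sup_{t\in[0,T]}\ln\E+\int_0^T\frac{(V+Y_1)^2}{\E}\,dt\lesssim1,
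\end{equation}
and \eqref{exp} follows.

Next multiply the second equation of \eqref{F} by $\phi^4\dot u$ and integrate
by parts. By \eqref{hardy} we get $Y_2^2\lesssim Z(V+Y_1)$. Hence
$$
Y_2\le\frac{\E}{\sqrt\E}\lesssim Z\,\frac{V+Y_1}{\sqrt\E}+Z^2,
$$
and \eqref{g} and \eqref{logE} show that $\int_0^TY_2\,dt\lesssim1$. Finally,
\eqref{du4} gives $\|u\|_{W^{1,4}(B_4)}^2\lesssim g(Y_2+g)$, so
$$
\int_0^T\|u\|_{W^{1,4}(B_4)}^{4/3}\,dt
\lesssim\Big(\int_0^Tg^2\,dt\Big)^{1/3}\Big(\int_0^T(Y_2+g)\,dt\Big)^{2/3}
\lesssim1.
$$
This proves \eqref{crit}. \epf

\step{Step 5. Weighted estimates for the momentum:}

From now on let $G_2=1+\|u\|_{H^1(B_2)}$ and $G_4=1+\|u\|_{W^{1,4}(B_2)}$. The
following lemma is a uniformly local version of an estimate in \cite{HL1}.

\begin{Lemma}\label{L-mom}
Let $\kappa=\frac12\mu^{1/2}(\mu+R^\beta)^{-1/2}$. At every time in $[0,T]$,
\begin{equation}\label{mom}
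\int_{B_2}\rho|u|^{2+\kappa}\le C,\qquad
\|\rho u\|_{L^q(B_2)}\le C(q)R^{1+\beta/4}G_2^{1-2/q}\quad(4\le q<\infty).
\end{equation}
\end{Lemma}
\pf Let $w=e^{-\delta_0\langle x-z\rangle}$, with a small constant
$\delta_0>0$, so that $|\nabla w|\le\delta_0w$. Multiply the momentum equation
by $w^2|u|^\kappa u$. The choice of $\kappa$ gives
$\kappa(\mu+\lambda)|\dv u||\nabla u|\le\frac12\D$. Using Young's inequality in
the terms which contain $P$ or $\nabla w$, we obtain
\begin{align*}
\frac1{2+\kappa}\frac d{dt}\int w^2\rho|u|^{2+\kappa}
&+\frac14\int w^2|u|^\kappa\D\le C\delta_0^2\int w^2|u|^{2+\kappa}\\
&+C\int w^2\big(\rho|u|^{3+\kappa}+\lambda|u|^{2+\kappa}
+P^2|u|^\kappa+P|u|^{1+\kappa}\big).
\end{align*}
For small $\delta_0$, \eqref{P} applied to $w|u|^{1+\kappa/2}$ gives
$$
\int w^2|u|^{2+\kappa}\le C\int w^2\rho|u|^{2+\kappa}+C\int w^2|u|^\kappa\D,
$$
and we can fix $\delta_0$ so that the dissipation term is absorbed. Since
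$\kappa\le1/2$, each remaining integrand is at most
$$
Cw^2(1+\rho^{\beta+2\gamma})(1+|u|^2)\big(1+(\sqrt\rho|u|)^{3/2}\big).
$$
Use H\"older's inequality with exponents $8,8,4/3$ and \eqref{ul}. The integral
of this expression over a ball $B$ of radius $4$ is then at most
$C(\sup_Bw^2)(1+\|u\|_{H^1(B)}^2)$. Integration in time and summation over a
covering of the plane give the first inequality of \eqref{mom}.

For the second, let $r=(q-2)(2+\kappa)/\kappa\ge q$. H\"older's inequality for
the measure $\rho\,dx$ and the bound $\|u\|_{L^r(B_2)}\le C\sqrt r\,G_2$ give
$$
\|\rho u\|_{L^q(B_2)}\le R^{1-1/q}
\Big(\int_{B_2}\rho|u|^{2+\kappa}\Big)^{\frac2{q(2+\kappa)}}
\big(CR^{1/r}\sqrt r\,G_2\big)^{1-2/q}
\le C(q)R\kappa^{-1/2}G_2^{1-2/q}.
$$
It remains to note that $\kappa^{-1/2}\le CR^{\beta/4}$. \epf

\step{Step 6. Upper and lower bounds of the density:}

\begin{Lemma}\label{L-bound}
If $\beta>4/3$, then $c\le\rho\le C$ on $[0,T]\times\R^2$.
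\end{Lemma}
\pf We now use \eqref{transport} with $N=1$. Let $a=(2+\kappa)/(1+\kappa)$.
Then $\|K\|_a\le C\kappa^{-1/2}$, and the first inequality of \eqref{mom} gives
\begin{equation}\label{xi}
\|\xi\|_\infty\le CR\kappa^{-1/2}\le CR^{1+\beta/4}.
\end{equation}

Let $0<\theta\le1/3$. Morrey's inequality and interpolation give
\begin{equation}\label{holder}
\|u\|_{C^\theta(B_2)}\le C(\theta)\|u\|_{W^{1,2/(1-\theta)}(B_2)}
\le C(\theta)G_2^{1-2\theta}G_4^{2\theta}.
\end{equation}
For $x\in B_1$ and $r>0$, split the following integral at $|x-y|=r$:
$$
\int_{B_2}\frac{|\rho u|(y)}{|x-y|^{2-\theta}}\,dy
\le C(\theta)\big(r^{\theta/2}\|\rho u\|_{L^{4/\theta}(B_2)}
+r^{-\theta/2}\|\rho u\|_{L^{4/(3\theta)}(B_2)}\big).
$$
With $r=1/G_2$, \eqref{mom} bounds the right-hand side by
$C(\theta)R^{1+\beta/4}G_2^{1-\theta}$. Also $|\psi*F|\le CG_2$ on $B_1$, by
\eqref{ul}. Thus \eqref{comm} and \eqref{holder} yield
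$$
\|H\|_{L^\infty(B_1)}\le C(\theta)R^{1+\beta/4}G_2^{2-3\theta}G_4^{2\theta}.
$$
By \eqref{ul} and \eqref{crit}, $\int_0^TG_2^2\le C$ and
$\int_0^TG_4^{4/3}\le C\Lambda^{C_0}$. Since
$\frac{2-3\theta}2+\frac{3\theta}2=1$, H\"older's inequality gives
\begin{equation}\label{Hint}
\int_0^T\|H\|_{L^\infty(B_1)}\,dt
\le C(\theta)R^{1+\beta/4}\Lambda^{3C_0\theta/2}.
\end{equation}
Similarly, \eqref{holder} shows that for every interval $I\subset[0,T]$,
$$
\int_I\|u\|_{L^\infty(B_1)}\,dt
\le C(\theta)\Lambda^{3C_0\theta/2}|I|^{(1-\theta)/2}.
$$
These bounds are uniform in $z$. We can therefore divide $[0,T]$ into at most
$C(\theta)\Lambda^{9C_0\theta/2}$ intervals, on each of which every particle
stays in the unit ball around its position at the start of that interval. Apply
\eqref{Hint} on each interval. By \eqref{transport} and \eqref{xi}, along every
particle path and for $0\le t_1\le t_2\le T$,
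\begin{equation}\label{path}
\Big|\Theta(t_2)-\Theta(t_1)+\int_{t_1}^{t_2}P\,dt\Big|
\le C(\theta)R^{1+\beta/4}\Lambda^{6C_0\theta}.
\end{equation}

Taking $t_1=0$, we bound $R^\beta$ by a multiple of the right-hand side. If
$\rho(t_2)<1$, let $t_1$ be the last time before $t_2$ at which $\rho=1$ on the
path, or $t_1=0$ if there is no such time. Then $P\le1$ on $[t_1,t_2]$ and
$\Theta(t_1)\ge-C$, so \eqref{path} gives the same bound for
$\ln(1/\rho(t_2))$. Set $S=R^\beta+\sup\ln_+(1/\rho)$. As $\Lambda\le2S$ and
$R\le S^{1/\beta}$, we have proved that
$$
S\le C(\theta)S^{\frac1\beta+\frac14+6C_0\theta}.
$$
Because $\beta>4/3$, the exponent is less than one for small $\theta$. Hence
$S\le C$. \epf

\section{Higher order estimates}

Let $\beta>4/3$. Now $\Lambda\le C$, so \eqref{exp} gives, uniformly in $z$,
\begin{equation}\label{H2}
\sup_{t\in[0,T]}\big(\|u\|_{H^1(B_4)}+\|\dot u\|_{L^2(B_4)}\big)
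+\int_0^T\|\dot u\|_{H^1(B_4)}^2\,dt\le C.
\end{equation}
We begin with the gradient of the density.

\begin{Lemma}\label{L-grad}
For every $2<q<\infty$,
$$
\sup_{t\in[0,T]}\ \sup_{z\in\R^2}
\big(\|u\|_{W^{1,q}(B_1(z))}+\|(\nabla\rho,\rho_t)\|_{L^q(B_1(z))}\big)\le C(q).
$$
\end{Lemma}
\pf In this proof the constants may depend on $q$. Apply Lemma \ref{L-ineq} (3)
to the products of $F,\omega,u$ with cut-off functions. By \eqref{F} and
\eqref{H2}, $(F,\omega)$ is bounded in $H^1$ on unit balls, uniformly in $t$ and
$z$. Hence $u$ is bounded in $W^{1,q}$ on unit balls, and $|u|\le C_2$ for some
constant $C_2$. In the same way,
$$
\|(F,\omega)\|_{W^{1,q}(B_3)}+\|(F,\omega)\|_{L^\infty(B_3)}\le Ch,\qquad
h:=1+\|\dot u\|_{H^1(B_4)},\qquad\int_0^Th^2\,dt\le C.
$$
Let $\Phi(t)=e+\sup_z\|\nabla\Theta(t)\|_{L^q(B_1(z))}$. Note that
$|\nabla\Theta|$ and $|\nabla\rho|$ are comparable. From $\dv u=(F+P)/\nu$ we
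get $\|\nabla\dv u\|_{L^q(B_3)}\le Ch\Phi$. Lemma \ref{L-ineq} (4), applied to a
cut-off of $u$, now gives
$$
\|\nabla u\|_{L^\infty(B_2)}\le Ch\ln(e+h\Phi)\le Ch^{3/2}\ln\Phi.
$$

Differentiate the first equation of \eqref{F}. Since $P$ is an increasing
function of $\Theta$, the pressure term has a good sign, and
$$
\partial_t|\nabla\Theta|^q+\dv(u|\nabla\Theta|^q)
\le C|\nabla u||\nabla\Theta|^q+q|\nabla F||\nabla\Theta|^{q-1}.
$$
Let $I=[t_0,t_0+\tau]\subset[0,T]$ with $C_2\tau\le1$, and let
$\Phi_I=\sup_I\Phi$. Integrate the last inequality over the shrinking ball
$B_{2-C_2(t-t_0)}$, through whose boundary there is no inflow. Since
$\int_Ih^{3/2}\le C\tau^{1/4}$, Gronwall's inequality and a supremum over $z$
give
$$
\Phi_I\le C\Phi(t_0)\exp\big(C\tau^{1/4}\ln\Phi_I\big).
$$
If $C\tau^{1/4}\le1/2$, then $\Phi_I\le C\Phi(t_0)^2$. A bounded number of such
steps covers $[0,T]$. The bound for $\rho_t$ follows from the continuity
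equation. \epf

\begin{Lemma}\label{L-holder}
The estimate \eqref{class} holds.
\end{Lemma}
\pf By Lemma \ref{L-grad} with large $q$ and Morrey's inequality in the
variables $(t,x)$, we have $|\rho|_{\alpha,T}\le C$. Write the momentum
equation as
\begin{equation}\label{para}
u_t-\frac\mu\rho\Delta u-\frac{\mu+\lambda}\rho\nabla\dv u
=-u\cdot\nabla u+\frac{\lambda'(\rho)\dv u-P'(\rho)}\rho\nabla\rho.
\end{equation}
The right-hand side is bounded in $L^q$ on unit balls for every finite $q$. The
second part of Lemma \ref{L-par}, applied to $\chi(x-z)u$ for all $z$, gives
$|(u,\nabla u)|_{\alpha,T}\le C$. In particular, the flow maps and their
inverses are uniformly Lipschitz.

Let $y(t)=1+|(\nabla^2u,u_t)|_{\alpha,t}$. The first part of Lemma \ref{L-par}
gives
\begin{equation}\label{y}
y(t)\le C\big(1+|\nabla\rho|_{\alpha,t}\big).
\end{equation}
On the other hand,
$$
D_t\partial_i\rho=-\partial_iu_j\,\partial_j\rho-\partial_i\rho\dv u
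-\rho\,\partial_i\dv u.
$$
In Lagrangian coordinates this is a linear ordinary differential equation in
$C^\alpha(\R^2)$. Its coefficients are bounded in that space, and its source
has norm at most $Cy$. Hence
$\|\nabla\rho(t)\|_{C^\alpha}\le C+C\int_0^ty$. Moreover, between two times
$t_1<t_2\le t$, the change of $\nabla\rho$ along a particle path is at most
$C(t_2-t_1)^{1/2}(1+\int_0^ty^2)^{1/2}$. As $u$ is bounded, these two facts
give
$$
|\nabla\rho|_{\alpha,t}^2\le C+C\int_0^ty^2\,ds.
$$
By \eqref{y} and Gronwall's inequality, $y(T)+|\nabla\rho|_{\alpha,T}\le C$.
The continuity equation then bounds $|\rho_t|_{\alpha,T}$, and Lemma
\ref{L-bound} bounds $1/\rho$. \epf

\section{The proof of main results}

{\bf The proof of Theorem \ref{T1}.} Let $(\rho_0^{(n)},u_0^{(n)})$ be the
mollification of the data at scale $1/n$. On the square $[-2n,2n]^2$ set
$$
\rho_{0,n}=1+\chi(x/n)(\rho_0^{(n)}-1),\qquad u_{0,n}=\chi(x/n)u_0^{(n)},
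$$
and extend these functions periodically. They are smooth, they satisfy
\eqref{M} with a constant which depends only on $M$, and they converge locally
uniformly to $(\rho_0,u_0)$.

By Lemmas \ref{L-local} and \ref{L-holder}, the corresponding periodic
solutions are global and satisfy \eqref{class} uniformly in $n$. By the
Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly on
$[0,\infty)\times\R^2$, together with the derivatives listed in \eqref{class}.
The limit is a classical solution of \eqref{CNS}--\eqref{ic} and satisfies
\eqref{class}.

For uniqueness, let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two solutions in
this class, for the moment with possibly different data. The differences
$r=\rho-\tilde\rho$ and $v=u-\tilde u$ satisfy
\begin{align*}
&r_t+\dv(ru)+\dv(\tilde\rho v)=0,\\
&\rho\dot v-\mu\Delta v-\nabla((\mu+\lambda)\dv v)
=-r(\tilde u_t+\tilde u\cdot\nabla\tilde u)-\rho v\cdot\nabla\tilde u
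+\nabla\big((\lambda-\tilde\lambda)\dv\tilde u-P+\tilde P\big).
\end{align*}
Multiply these equations by $wr$ and $wv$, where $w=e^{-\langle x-z\rangle}$.
We have $|\nabla w|\le w$ and $|\lambda-\tilde\lambda|+|P-\tilde P|\le C|r|$,
where $C$ now depends on the norms of the two solutions. Integration by parts
and Young's inequality give
\begin{equation}\label{diff}
\frac d{dt}\int w(r^2+\rho|v|^2)+\mu\int w|\nabla v|^2
\le C\int w(r^2+\rho|v|^2).
\end{equation}
If the data coincide, then $r=0$ and $v=0$ by Gronwall's inequality. \epf

\noindent{\bf The proof of Theorem \ref{T2}.} By \eqref{class}, the constant in
\eqref{diff} is $C(M,T)$. Hence
$$
\sup_{t\in[0,T]}\ \sup_z\|(r,v)(t)\|_{L^2(B_1(z))}\le C\|(r,v)(0)\|_\infty.
$$
The two-dimensional interpolation inequality
$\|f\|_{L^\infty(B_1)}^2\le C\|f\|_{L^2(B_1)}\|f\|_{W^{1,\infty}(B_1)}$ and
\eqref{class} now give \eqref{stab}.

Finally, apply \eqref{stab} to a solution and to its translate in $x$. It shows
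that every $\varepsilon$-almost period of the data is a
$C\sqrt\varepsilon$-almost period of $(\rho,u)(t,\cdot)$ for all $t\le T$. This
proves the last assertion. \epf

\end{document}
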